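\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Ken}{\mathcal{K}_e^n}
\newcommand{\Ke}{\mathcal{K}_e}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dcura}{\widetilde{\mathrm{C}}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vu}{{\boldsymbol u}}
\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vy}{{\boldsymbol y}}
\newcommand{\vtheta}{{\boldsymbol \theta}}
\newcommand{\vnull}{{\boldsymbol 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Subspace concentration for $q>n$]{A short proof of subspace concentration for dual curvature measures with $q>n$}
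\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dual curvature measure, dual Minkowski problem, subspace concentration, Brunn's theorem}
\subjclass[2020]{52A40, 52A38}

\begin{abstract}
We give a short proof of the Henk--Pollehn subspace concentration inequality for the dual curvature measures $\dcura_q(K,\cdot)$, $q\geq n+1$, of an origin-symmetric convex body in $\R^n$. It rests on Brunn's concavity theorem and the trapezoidal bound for a convex function on an interval. One further argument extends the inequality to all $q>n$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n\geq 2$, and $\Ken$ stands for the family of compact convex sets $K\subset\R^n$ with non-empty interior and $K=-K$. The inner product, the Euclidean norm and the unit sphere of $\R^n$ are written $\ip{\cdot}{\cdot}$, $|\cdot|$ and $\Sph^{n-1}$. A linear subspace $L$ is called proper if $1\leq\dim L\leq n-1$.

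Huang, Lutwak, Yang and Zhang \cite{HLYZ} associated with a convex body $K$ having the origin in its interior, and with every $q\in\R$, the \emph{$q$th dual curvature measure}
\begin{equation}
\dcura_q(K,\eta)=\frac1n\int_{\alpha_K^\ast(\eta)}\rho_K(\vu)^q\diff\vu,
\qquad \eta\subseteq\Sph^{n-1}\text{ Borel}.
\label{eq:def}
\end{equation}
In this formula $\rho_K$ is the radial function, and $\vu\in\Sph^{n-1}$ belongs to $\alpha_K^\ast(\eta)$ if some vector of $\eta$ is an outer normal of $K$ at $\rho_K(\vu)\vu$. Their \emph{dual Minkowski problem} asks which measures on the sphere arise in this way.

For even measures and $0<q\leq n$ the answer is governed by the mass that a subspace may carry. The case $q=n$ is the logarithmic Minkowski problem, whose even version was solved by B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. For smaller $q$ one has the following characterization. Necessity is due to B\"or\"oczky, Henk and Pollehn \cite{BHP}, and sufficiency was established in \cite{HLYZ,Zhao,BLYZZ}.

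\begin{theorem}[\cite{BHP,BLYZZ}]
Let $0<q<n$. A non-zero finite even Borel measure $\mu$ on $\Sph^{n-1}$ equals $\dcura_q(K,\cdot)$ for some $K\in\Ken$ precisely when
\[
\frac{\mu(\Sph^{n-1}\cap L)}{\mu(\Sph^{n-1})}<\min\left\{\frac{\dim L}{q},1\right\}
\]
for all proper subspaces $L$.
\end{theorem}

Henk and Pollehn found a different obstruction for large $q$.

\begin{theorem}[{\cite[Theorem 1.7]{HP}}]
\label{thm:HP}
If $q\geq n+1$, then every $K\in\Ken$ and every proper subspace $L$ satisfy
\begin{equation}
\frac{\dcura_q(K,\Sph^{n-1}\cap L)}{\dcura_q(K,\Sph^{n-1})}<\frac{q-n+\dim L}{q}.
\label{eq:main}
\end{equation}
\end{theorem}

Their proof compares parallel sections of $K$ by means of a Brunn--Minkowski type inequality for moments of the Euclidean norm. That inequality is obtained from the Kneser--S\"uss parametrization and Karamata's inequality, and strictness in \eqref{eq:main} comes from an analysis of its equality cases. Eller and Henk \cite{EH} derived the non-strict form of \eqref{eq:main} for $q>n+1$, together with bounds for non-symmetric bodies, through a generalized divergence theorem. B\"or\"oczky, Mui and Zhang \cite{BMZ} extended Theorem~\ref{thm:HP} to measures weighted by a polar $L_{q-n}$ zonoid, again for $q\geq n+1$.

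For $n<q<n+1$ the moment inequality is false. In this range Henk and Pollehn verified \eqref{eq:main} for parallelotopes and in the plane. As far as we know, the general case has remained open for $n\geq 3$.

We give a short proof of Theorem~\ref{thm:HP} which needs none of the tools just listed, and which also leads to the missing range.

\begin{theorem}
\label{thm:main}
Inequality \eqref{eq:main} holds for all $q>n$, all $K\in\Ken$ and all proper subspaces $L\subset\R^n$.
\end{theorem}

The constant cannot be lowered for any $q>n$, by \cite[Proposition 1.8]{HP}.

The idea is to reduce to the case that $L$ is a hyperplane, where the sections orthogonal to $L$ are intervals. Put $p=q-n$. As in \cite{HP}, we write $|\vx|^p$ as an average of the functions $|\ip{\vx}{\vtheta}|^p$. For fixed $\vtheta$, only the marginal of $K$ on the span of $L$ and $\vtheta$ matters. By Brunn's theorem this marginal is a superposition of symmetric convex bodies, in a space in which $L$ has codimension one. For these bodies the following estimate suffices.

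\begin{theorem}
\label{thm:segment}
Let $p>0$, $M\in\Ken$, $\ve\in\partial M$, and let $\vtheta\in\R^n$ with $\ip{\ve}{\vtheta}\neq0$. There is a $\delta>0$ such that for all $r\geq0$
\begin{equation}
\int_{M+r[-\ve,\ve]}|\ip{\vx}{\vtheta}|^p\diff\vx\geq(1+r)\int_M|\ip{\vx}{\vtheta}|^p\diff\vx+\delta r.
\label{eq:segment}
\end{equation}
\end{theorem}

Section 2 contains notation and the consequence of Brunn's theorem mentioned above. In Section 3 we prove Theorem~\ref{thm:segment} for $p\geq1$, and in Section 4 we deduce \eqref{eq:main}. At that point the proof of Theorem~\ref{thm:HP} is complete. Section 5 supplies Theorem~\ref{thm:segment} for $0<p<1$, and with it the range $n<q<n+1$.

\section{Preliminaries}

For general background see \cite{Schneider}. The support function and the radial function of $K\in\Ken$ are $h_K(\vv)=\max_{\vx\in K}\ip{\vx}{\vv}$ and $\rho_K(\vu)=\max\{\rho>0:\rho\vu\in K\}$. Orthogonal projection onto a subspace $E$ is indicated by $\vx|E$ and $K|E$, and $\Ke(E)$ is the analogue of $\Ken$ in $E$. Integrals over a member of $\Ke(E)$, or over a part of it, refer to Lebesgue measure in $E$.

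For a closed set $\eta\subseteq\Sph^{n-1}$ consider the compact set
\[
\Gamma_K(\eta)=\{\tau\vx: 0\leq\tau\leq1,\ \vx\in K,\ \ip{\vx}{\vv}=h_K(\vv)\text{ for some }\vv\in\eta\}.
\]
In particular, $\Gamma_K(\Sph^{n-1})=K$. For $q>0$ we have $\rho^q=q\int_0^\rho r^{q-1}\diff r$, so in polar coordinates \eqref{eq:def} reads (cf.~\cite[Lemma 2.1]{BHP})
\begin{equation}
\dcura_q(K,\eta)=\frac qn\int_{\Gamma_K(\eta)}|\vx|^{q-n}\diff\vx.
\label{eq:cone}
\end{equation}

For $p>0$ and $\vtheta\in\Sph^{n-1}$ let $f_\vtheta(\vx)=|\ip{\vx}{\vtheta}|^p$. The integral of $f_\vtheta(\vx)$ over $\vtheta$ is rotation invariant and $p$-homogeneous in $\vx$. Hence, with a constant $c=c(n,p)>0$,
\begin{equation}
|\vx|^p=c\int_{\Sph^{n-1}}f_\vtheta(\vx)\diff\vtheta.
\label{eq:average}
\end{equation}
This familiar formula is also used in \cite{HP}, where it is attributed to Alesker \cite{Alesker}.

The only theorem from convex geometry that we need is \emph{Brunn's theorem}, the Brunn--Minkowski inequality for parallel sections (see \cite{Schneider}): if $K$ is a convex body and $d=\dim E^\perp\geq1$, then the $d$th root of
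\[
\phi(\vx)=\vol_d\bigl(K\cap(\vx+E^\perp)\bigr),\qquad \vx\in E,
\]
is concave on $K|E$. We combine it with a decomposition into level sets, a standard device going back at least to Anderson \cite{Anderson}.

\begin{lemma}
\label{lem:layers}
Let $K\in\Ken$ and let $E\neq\{\vnull\}$ be a subspace. There are $T>0$ and bodies $K^\lambda\in\Ke(E)$, $0<\lambda<T$, contained in $K|E$, such that every Borel function $F\colon E\to[0,\infty)$ satisfies
\[
\int_KF(\vx|E)\diff\vx=\int_0^T\int_{K^\lambda}F(\vx)\diff\vx\diff\lambda.
\]
\end{lemma}

\begin{proof}
If $E=\R^n$, take $T=1$ and $K^\lambda=K$. Otherwise $\phi^{1/d}$ is even and concave on $K|E$. So $\phi$ attains its maximum $T>0$ at the origin and is continuous there. For $0<\lambda<T$ the set $\{\phi>\lambda\}$ is thus a symmetric convex neighbourhood of the origin in $E$. Let $K^\lambda$ be its closure, which differs from it by a null set. By Fubini's theorem both sides equal $\int_EF\phi\diff\vx$.
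\end{proof}

\section{Adding a segment to a symmetric convex body}

We first choose coordinates for Theorem~\ref{thm:segment}. Apply a linear map taking $\vtheta^\perp$ onto $\R^{n-1}\times\{0\}$ and $\ve$ to $(\vnull,1)$. This multiplies the integrals in \eqref{eq:segment} by a common positive factor. We may therefore assume that $\vx=(\vy,s)\in\R^{n-1}\times\R$, that $\ve=(\vnull,1)$, and that the integrand is $|s|^p$. Write
\[
M=\{(\vy,s):\vy\in D,\ a(\vy)\leq s\leq b(\vy)\},
\]
where $D$ is the projection of $M$ onto $\R^{n-1}$. Since $\frac12(b(\vy)-a(\vy))\ve$ lies in $\frac12(M-M)=M$ and $\ve\in\partial M$, we have
\begin{equation}
b-a\leq2\quad\text{on }D.
\label{eq:chord}
\end{equation}
Set
\begin{equation}
M_r=\{(\vy,s):\vy\in D,\ a(\vy)-r\leq s\leq b(\vy)+r\},\quad J(r)=\int_{M_r}|s|^p\diff\vx.
\label{eq:J}
\end{equation}
For $r\geq0$ we have $M_r=M+r[-\ve,\ve]$, and the assertion is that
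\[
J(r)\geq J(0)+r\bigl(J(0)+\delta\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:segment} for $p\geq1$]
The function $|s|^p$ is convex. Therefore $|a-\sigma|^p+|b+\sigma|^p\geq|a|^p+|b|^p$ for $\sigma\geq0$. Integration over $\sigma\in[0,r]$ and $\vy\in D$ gives
\[
J(r)\geq J(0)+r\int_D\bigl(|a|^p+|b|^p\bigr)\diff\vy.
\]
The trapezoidal (Hermite--Hadamard) bound and \eqref{eq:chord} yield
\[
\int_a^b|s|^p\diff s\leq\frac{b-a}{2}\bigl(|a|^p+|b|^p\bigr)\leq|a|^p+|b|^p.
\]
The first inequality is strict when $a<0<b$, which is the case for all $\vy$ near the origin. Hence $\delta=\int_D(|a|^p+|b|^p)\diff\vy-J(0)$ is positive.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We estimate how much of $\int_K|\vx|^p\diff\vx$ is lost when $K$ is cut by a slightly shrunken copy of the cylinder $K+L^\perp$. This plays the role that the divergence theorem has in \cite{EH}. The inclusion in Step 1 is a version, for chords, of the inclusion between sections used in \cite{BHP,HP}. The exponent is restricted only through Theorem~\ref{thm:segment}, which is applied with $p=q-n$.

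\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\dim L$, $p=q-n$ and $Z=K+L^\perp$. For $0<t<1$, a body $M$ in some subspace, and a continuous function $f$, put
\[
\Delta_t(M,f)=\frac1{1-t}\left(t^{-(k+p)}\int_{M\cap tZ}f\diff\vx-\int_Mf\diff\vx\right).
\]
All limits below are taken along one fixed sequence $t\uparrow1$.

\smallskip
\emph{Step 1: codimension one.}
Fix $\vtheta\in\Sph^{n-1}\setminus L$ and let $E=\lin(L\cup\{\vtheta\})$, so that $\dim E=k+1$. Let $M\in\Ke(E)$ with $M\subseteq Z$. The line $E\cap L^\perp$ meets $M$ in a segment $[-\ve,\ve]$. Here $\ip{\ve}{\vtheta}\neq0$, for otherwise $\ve$ would be orthogonal to all of $E$. Since $M$ is convex and $\ve\in L^\perp$,
\[
M\cap tZ\supseteq tM+(1-t)[-\ve,\ve]=t\left(M+\frac{1-t}{t}[-\ve,\ve]\right).
\]
Theorem~\ref{thm:segment}, applied in $E$, gives a $\delta>0$ independent of $t$ with
\[
\int_{M\cap tZ}f_\vtheta\diff\vx\geq t^{k+1+p}\left(\frac1t\int_Mf_\vtheta\diff\vx+\delta\,\frac{1-t}{t}\right).
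\]
In other words, $\Delta_t(M,f_\vtheta)\geq\delta>0$ for all $t\in(0,1)$.

\smallskip
\emph{Step 2: averaging.}
As $E^\perp\subseteq L^\perp\cap\vtheta^\perp$, we have $K|E\subseteq Z$, and both $f_\vtheta$ and the indicator function of $tZ$ depend only on $\vx|E$. So Lemma~\ref{lem:layers} yields
\[
\Delta_t(K,f_\vtheta)=\int_0^T\Delta_t(K^\lambda,f_\vtheta)\diff\lambda,
\]
and Step 1 applies to every $K^\lambda$. Thus $\Delta_t(K,f_\vtheta)\geq0$, and its lower limit is positive by Fatou's lemma. This holds for all $\vtheta$ outside the null set $\Sph^{n-1}\cap L$. By \eqref{eq:average},
\[
\Delta_t(K,|\cdot|^p)=c\int_{\Sph^{n-1}}\Delta_t(K,f_\vtheta)\diff\vtheta,
\]
which therefore has a positive lower limit as well. With $V=\int_K|\vx|^p\diff\vx$, this means that for some $\varepsilon>0$ and all $t$ in our sequence close to $1$,
\begin{equation}
\int_{K\cap tZ}|\vx|^p\diff\vx\geq t^{k+p}\bigl(V+\varepsilon(1-t)\bigr).
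\label{eq:cylinder}
\end{equation}

\smallskip
\emph{Step 3: the cone.}
Let $\Gamma=\Gamma_K(\Sph^{n-1}\cap L)$. A point of $\Gamma\setminus t\Gamma$ has the form $\tau\vx$, where $\tau>t$ and $\ip{\vx}{\vv}=h_K(\vv)$ for a unit vector $\vv\in L$. It is not in $tZ$, because $\ip{\cdot}{\vv}\leq t\,h_K(\vv)$ on $tZ$. Hence $\Gamma\setminus t\Gamma\subseteq K\setminus tZ$. Homogeneity and \eqref{eq:cylinder} now give
\[
(1-t^q)\int_\Gamma|\vx|^p\diff\vx=\int_{\Gamma\setminus t\Gamma}|\vx|^p\diff\vx\leq(1-t^{k+p})V-\varepsilon\,t^{k+p}(1-t).
\]
Divide by $1-t$ and let $t\uparrow1$ to obtain
\[
q\int_\Gamma|\vx|^p\diff\vx\leq(k+p)V-\varepsilon<(q-n+k)V.
\]
By \eqref{eq:cone}, this is \eqref{eq:main}.
\end{proof}

\section{The range $n<q<n+1$}

For $0<p<1$ the trapezoidal bound fails on chords that stay away from $s=0$. Nevertheless $J$ is still a convex function, and this is all that \eqref{eq:segment} requires. The reason is the following special case of Anderson's theorem \cite{Anderson}, a theorem which Henk and Pollehn used in this range to treat prisms.

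\begin{lemma}
\label{lem:shift}
Let $N\in\Ken$, $p>0$ and $h\neq0$. Then, with $\vx=(\vy,s)$,
\[
\int_N|s+h|^p\diff\vx>\int_N|s|^p\diff\vx.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:layers}, with $E$ the $s$-axis, it is enough to consider an interval $[-w,w]$, $w>0$, in place of $N$. The function $h\mapsto\int_{-w}^w|s+h|^p\diff s$ is even, and its derivative $|h+w|^p-|h-w|^p$ is positive for $h>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segment} for $0<p<1$]
We use \eqref{eq:J} for all $r\geq-1$. For $-1\leq r\leq0$ we have $M_r=(M+r\ve)\cap(M-r\ve)$, so $M_r\in\Ken$ whenever $r>-1$. The function $J$ is continuous, and $J(-1)=0$ by \eqref{eq:chord}.

Let $h>0$ and $r-h\geq-1$. On each line parallel to $\ve$ one sees that
\[
(M_r+h\ve)\cap(M_r-h\ve)=M_{r-h},\qquad (M_r+h\ve)\cup(M_r-h\ve)\subseteq M_{r+h}.
\]
Inclusion--exclusion and Lemma~\ref{lem:shift} give
\[
J(r-h)+J(r+h)\geq\int_{M_r+h\ve}|s|^p\diff\vx+\int_{M_r-h\ve}|s|^p\diff\vx>2J(r).
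\]
So $J$ is convex on $[-1,\infty)$, and the choice $r=-\frac12$, $h=\frac12$ shows that $\delta=J(0)-2J(-\frac12)$ is positive. By convexity, for every $r>0$,
\[
\frac{J(r)-J(0)}{r}\geq\frac{J(0)-J(-\frac12)}{1/2}=J(0)+\delta.\qedhere
\]
\end{proof}

Section 4 now applies to every $q>n$, and Theorem~\ref{thm:main} is proved in full.

\end{document}
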